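# A first-order quantum glass transition in the random orthogonal model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the ground state of the random orthogonal model in a transverse field, using neither replicas nor the static approximation. When a sufficiently small fraction $\alpha$ of the coupling eigenvalues is negative, we prove that the zero-temperature glass transition is of first order. It occurs at $\Gamma_c\simeq(e/2)\alpha^2$, where the Edwards-Anderson parameter drops from nearly one to exactly zero. Glassy states survive above $\Gamma_c$ for exponentially long times. The continuous transition predicted for pairwise interactions is therefore not universal.

A transverse field can destroy spin-glass order even at zero temperature. A basic question is whether the order fades gradually or disappears abruptly. In the second case the glass can outlive the transition as a metastable state.

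Most is known about the quantum Sherrington-Kirkpatrick model [1], whose transition is believed to be continuous. Glass order has been proved at weak fields [2], and the phase boundary has been found for a variant with a self-overlap correction [3]. For general pair couplings, Manai and Warzel [4] have excluded glass order at every temperature once the field exceeds the width of the coupling spectrum.

Less is known when the classical transition is discontinuous. The standard example with pair couplings is the random orthogonal model (ROM) [5], in which the eigenvalues $\pm1$ may be taken in any proportion [6]. Its classical free energy was recently determined rigorously [7]. First-order quantum transitions are known for multi-spin interactions [8] and have been proved for the random energy model [9]. For pair couplings Ritort [10] reached the opposite conclusion. Within the static approximation he found that the transition becomes continuous at $T=0$, that the metastable glass disappears, and that all such models share one universality class. The validity of this picture beyond the approximation was left open [8,10]. A recent quasi-static analysis also suggests that quantum effects alter the classical scenario of the ROM at low temperature [11].

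In this letter we settle the question for ROMs with a small fraction of negative eigenvalues, keeping all imaginary-time frequencies. The static prediction fails: the transition is of first order and the metastable glass exists. We also control the paramagnetic ground state all the way down to the transition, whereas the criterion of [4] requires $\Gamma>2$.

The Hamiltonian is

$$\mathcal H=-\sum_{i<j}J_{ij}\sigma_i^z\sigma_j^z-\Gamma\sum_i\sigma_i^x,\qquad J=1-2\Pi, \tag{1}$$

where $\Pi$ projects onto a uniformly random subspace of $\mathbb R^N$ of dimension $P=\lfloor\alpha N\rfloor$. Thus $J$ is symmetric and orthogonal. We put $\Gamma=\gamma\alpha^2$ and work with

$$H=\alpha^{-2}(\mathcal H+P)=U-\gamma X,\qquad U=\alpha^{-2}|\Pi\sigma^z|^2,\qquad X=\sum_i\sigma_i^x. \tag{2}$$

Let $E_N(\gamma)$ be its lowest eigenvalue. The function $E_N/N$ is concave and 1-Lipschitz in $\gamma$, and it is self-averaging by concentration on the orthogonal group [12]. Every sequence of sizes therefore has a subsequence along which $E_N/N$ converges to a nonrandom $\mathcal E(\gamma)$. We fix any such subsequence.

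The transverse magnetisation $m=-\mathcal E'$ is nondecreasing. The Edwards-Anderson parameter is

$$q(\gamma)=\sup\,\limsup_N\frac1N\sum_i\langle\psi_N,\sigma_i^z\psi_N\rangle^2, \tag{3}$$

where the supremum runs over all sequences of normalised states of energy $E_N+o(N)$. This allows for any infinitesimal symmetry-breaking field.

Throughout, $\eta=\alpha^{1/6}$, and $C,c$ denote positive absolute constants. Statements about a sample hold almost surely for large $N$, at each fixed $\gamma$. We prove that *there is $\alpha_0>0$ such that every fixed $\alpha\in(0,\alpha_0)$ has a critical field $\gamma_c=e/2+O(\eta)$ with the following properties.*

*(i) The magnetisation jumps from $m(\gamma_c-)=O(\eta)$ to $m(\gamma_c+)=1/e+O(\sqrt\eta)$. For all $\gamma>0$,*

$$\mathcal E(\gamma)=\min_{v\ge0}\left(v-\gamma e^{-1/(2v)}\right)+O\big((1+\gamma)\eta\big). \tag{4}$$

*(ii) For $0<\gamma<\gamma_c$, $q\ge1-\alpha^{1/13}$.*

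*(iii) For every $\gamma>\gamma_c$, $q=0$, and $\mathcal E$ is given exactly by the one-spin formula (25).*

*(iv) For $\gamma_c<\gamma\le\alpha^{-1/24}$ there are states with $N^{-1}\sum_i\langle\sigma_i^z\rangle^2\ge1-\alpha^{1/13}$ and energy density strictly above $\mathcal E$ that remain stationary under the Schrödinger evolution for times exponential in $N$.*

We first bound the energy from above by a second-moment argument. A geometric lower bound then gives (i) and (ii), and a matching first-moment calculation gives (iii). Statement (iv) comes last.

We start from the path integral

$$Z=\mathrm{Tr}\,e^{-\beta(\frac K2|\Pi\sigma^z|^2-gX)}=\int\prod_i d\mu_g(\sigma_i)\,e^{-\frac K2\int_0^\beta|\Pi\sigma(t)|^2dt}. \tag{5}$$

The measure $\mu_g$ on $\beta$-periodic $\pm1$ paths gives weight $g\,dt$ to each flip and has mass $2\cosh\beta g$. The kernel $Q(t,t')=\sigma(t)\cdot\sigma(t')/N$ is a positive operator on $L^2[0,\beta]$ with trace $\beta$. Define

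$$d(b)=\alpha\log\frac\alpha b+(1-\alpha)\log\frac{1-\alpha}{1-b},\qquad L(x)=\min_{0<b<1}\,[Kxb+d(b)]. \tag{6}$$

For $K=2$, $x-L(x)$ is the generating function $G$ of [10].

The compression $B$ of $\Pi$ to $k$ fixed orthonormal vectors has density proportional to $(\det B)^{(P-k-1)/2}\det(1-B)^{(N-P-k-1)/2}$ [13]. It therefore obeys a large deviation principle with rate $\frac12\mathrm{Tr}\,d(B)$. Since $\mathrm{Tr}\,d(B)\ge\sum_jd(B_{jj})$, Laplace's method gives the disorder average

$$\frac1N\log\overline{e^{-\frac K2\int|\Pi\sigma|^2dt}}=-\frac12\mathrm{Tr}\,L(Q)+o(1) \tag{7}$$

for $Q$ of bounded rank. Both expressions are $K/2$-Lipschitz in the $\ell^1$ norm of the eigenvalues of $Q$. Hence (7) holds uniformly on sets that are compact in trace norm.

The function $L$ is increasing and concave, with $L(0)=0$. The minimiser $b$ decreases with $x$ and satisfies $xL'(x)=Kxb=(\alpha-b)/(1-b)$, so $L(e^t)$ is convex in $t$. The trial value $b=\alpha/(1+Kx)$ gives

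$$L(x)\le\alpha(1+\alpha)\log(1+Kx). \tag{8}$$

We now obtain a lower bound on the quenched partition function. A conditional second moment was used for a similar purpose in [3]. Write $D$ for relative entropy and $w(x)=L(x)/x$. Let $\mu$ be a probability law on single-spin paths, with $D(\mu\|\mu_g)$ finite and two-point kernel $\Sigma$. Suppose that every law $\tilde\mu$, with mean path $u$, satisfies

$$D(\tilde\mu\|\mu)\ge\tfrac12\langle u,w(\Sigma)u\rangle. \tag{9}$$

We claim that then

$$\liminf\frac1N\log Z\ge-D(\mu\|\mu_g)-\tfrac12\mathrm{Tr}\,L(\Sigma). \tag{10}$$

Consider the $N$-tuples of paths whose empirical law is within $\zeta$ of $\mu$, in a metric for weak convergence on $L^2$, and for which $\sum_i\log(d\mu/d\mu_g)(\sigma_i)\le N(D(\mu\|\mu_g)+\zeta)$. Let $Y$ be the integral of the Boltzmann factor over this set against $\mu^{\otimes N}$. Then $Z\ge e^{-N(D(\mu\|\mu_g)+\zeta)}Y$.

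Two-point kernels depend continuously on the law, in trace norm. Take $N\to\infty$ and then $\zeta\to0$. By (7) and the law of large numbers, $N^{-1}\log\overline Y\to-\frac12\mathrm{Tr}\,L(\Sigma)$. By Sanov's theorem and Varadhan's lemma [12], the upper limit of $N^{-1}\log\overline{Y^2}$ is at most

$$\sup_\pi\left[-D(\pi\|\mu\otimes\mu)-\tfrac12\mathrm{Tr}\,L(\Sigma_\pi)\right].$$

Here $\pi$ is a law of pairs $(\sigma,\sigma')$ with both marginals $\mu$, and $\Sigma_\pi$ is its $2\times2$ block kernel.

Let $V$ be the two-point kernel of $\mathbb E_\pi[\sigma|\sigma']$. Applying (9) to the conditional laws gives $D(\pi\|\mu\otimes\mu)\ge\frac12\mathrm{Tr}\,w(\Sigma)V$. Linear regression of $\sigma$ on $\sigma'$ gives

$$\Sigma_\pi=TT^*,\qquad T=\begin{pmatrix}(\Sigma-MM^*)^{1/2}&M\\0&\Sigma^{1/2}\end{pmatrix},\qquad MM^*\le V\le\Sigma,$$

where $MM^*$ is the kernel of the best linear predictor. Since $L(e^t)$ is increasing and convex, Weyl's inequality between the eigenvalues and singular values of $T$ [14] yields

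$$\mathrm{Tr}\,L(\Sigma_\pi)\ge\mathrm{Tr}\,L(\Sigma)+\mathrm{Tr}\,L(\Sigma-MM^*).$$

Write $\Sigma-MM^*=\Sigma^{1/2}RR^*\Sigma^{1/2}$ with $\|R\|\le1$. By concavity,

$$\mathrm{Tr}\,L(\Sigma-MM^*)=\mathrm{Tr}\,L(R^*\Sigma R)\ge\mathrm{Tr}\,R^*L(\Sigma)R\ge\mathrm{Tr}\,L(\Sigma)-\mathrm{Tr}\,w(\Sigma)V.$$

The supremum over $\pi$ is thus at most $-\mathrm{Tr}\,L(\Sigma)$, which is twice the first-moment exponent.

By the Paley-Zygmund inequality, the probability that $Y\ge\overline Y/2$ decays at an exponential rate that vanishes with $\zeta$. But $N^{-1}\log Z$ is Lipschitz in $\Pi$, so any fixed deviation from its mean has a fixed positive rate. This proves (10).

To verify (9) we need a fact about imaginary-time correlations. Call a translation-invariant kernel *thermal* if, for some finite positive measure $\rho$ on $[0,\infty)$,

$$Q(t)=\int\frac{\cosh E(\beta/2-t)}{\cosh(E\beta/2)}\,\rho(dE),\qquad \hat Q(\omega)=\int\frac{2E\tanh(E\beta/2)}{\omega^2+E^2}\,\rho(dE). \tag{11}$$

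Its eigenvalues are the $\hat Q(\omega)$ at the Matsubara frequencies $\omega\in2\pi\mathbb Z/\beta$. The second integrand is read as $\beta$ at $E=\omega=0$. By Helly's theorem, thermal kernels with $Q(0)\le1$ form a closed convex subset of $L^2$.

The autocorrelation of a self-adjoint $O$ in the Gibbs state of a Hamiltonian $H'$ is thermal, by the spectral decomposition. Convexity in $t$ then gives

$$2\langle O^2\rangle-2\langle O(t)O(0)\rangle\le t\,\langle[O,[H',O]]\rangle. \tag{12}$$

Suppose that $\beta\ge2$ and that a thermal kernel has $Q(0)=1$, $1-Q(t)\le12t$ and $Q(t_0)\le1-\delta$. The measure $\tilde\rho=E\tanh(E\beta/2)\rho$ then has mass at most 12, so $\rho(E>32/\delta)\le\delta/2$. Convexity gives $\delta\le t_0\,\tilde\rho([0,32/\delta])+\delta/2$. Consequently

$$\hat Q(\omega)\ge\frac{c(t_0,\delta)}{\max(1,\omega^2)}, \tag{13}$$

with a positive constant independent of $\beta$.

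Our trial laws describe one spin with a retarded self-interaction. Let $K\le4/\alpha^2$, and let $c_0>0$ be an absolute constant, fixed after (27) independently of the present argument. Let $\mathcal S$ consist of the finite sums $s(\omega)=\sum_jr_j/(\omega^2+E_j^2)$ with $r_j,E_j>0$ and $s(1)\ge c_0$. Set

$$\Lambda(\omega)=\frac{\alpha K}{1+Ks(\omega)},\qquad z(\Lambda)=\int d\mu_1\,e^{-\frac12\langle\sigma,\Lambda\sigma\rangle},\qquad F_\beta(s)=\log z(\Lambda)-\frac12\sum_\omega d\!\left(\frac{\Lambda(\omega)}K\right). \tag{14}$$

We show that $d\mu=z^{-1}e^{-\langle\sigma,\Lambda\sigma\rangle/2}d\mu_1$ satisfies (9) for small $\alpha$, uniformly in $s\in\mathcal S$ and in large $\beta$. The proof also covers $\Lambda=0$.

As functions of $\omega^2$, the zeros of $1+Ks$ interlace with its poles. Hence $\Lambda=\alpha K-\sum_ac_a/(\omega^2+\Omega_a^2)$ with $c_a,\Omega_a>0$. So $\mu$ is the thermal path law of a spin coupled through $\sigma^z$ to finitely many oscillators.

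Equivalently, $\mu$ is a ferromagnetic chain whose pair potential $k(t)$ is the periodisation of $\sum_ac_ae^{-\Omega_a|t|}/(2\Omega_a)$. Using $e^{-x}\le1/(1+x^2)$, its tail obeys, for $0<r\le1$,

$$I(r):=\int_r^{\beta-r}k\,dt\le\sum_a\frac{c_a}{\Omega_a^2}e^{-\Omega_ar}\le\Lambda(1/r)-\Lambda(0)\le\min\left(\frac4\alpha,\frac\alpha{c_0r^2}\right). \tag{15}$$

We bound the susceptibility by percolation, as is done for the spin-boson model [15]. The ferromagnetic inequalities below are applied in discrete time and passed to the limit. The Fortuin-Kasteleyn comparison bounds $\Sigma(t)$ by the probability that $0$ and $t$ are connected in the following independent model. The circle is cut at rate 1, and bridges join pairs of times with intensity $2k(t-t')$.

First keep only bridges of length at most 1. The mean number covering a given point is at most $\int_0^1I\le4+1/c_0$. A unit interval therefore contains an uncovered cut with probability at least $p_0=(1-e^{-1})e^{-4-1/c_0}$. These events are independent for intervals at distance at least 1, so the mean cluster length is at most $4/p_0$.

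Longer bridges leave a cluster at rate $2I(1)\le2\alpha/c_0$ per unit length. Summing the branching series gives $\int_0^\beta\Sigma\,dt\le\chi:=8/p_0$ for small $\alpha$.

The first Griffiths inequality lets us replace a field $h$ by $|h|$, and the GHS inequality then gives the Gaussian bound [16]

$$\log\mathbb E_\mu e^{\langle h,\sigma\rangle}\le\tfrac12\langle|h|,\Sigma|h|\rangle\le\tfrac12\chi\|h\|^2. \tag{16}$$

Moreover $\Sigma(\chi)\le1/2$ for $\beta\ge2\chi$, and (12) gives $1-\Sigma(t)\le2t$. So $\Sigma$ satisfies (13) with an absolute constant.

High frequencies are controlled by Gaussian domination, in the manner of [17]. For continuous $f$, inserting $\exp\int f\,d\sigma$ replaces $\sigma^x$ by $\sigma^x\cosh2f\pm i\sigma^y\sinh2f$ in the spin-oscillator Hamiltonian. The second term contributes only unitary factors to the Trotter product. Hölder's inequality for traces therefore gives

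$$\log\mathbb E_\mu e^{\int f\,d\sigma}\le\int_0^\beta(\cosh2f-1)\,dt. \tag{17}$$

Now let $D=D(\tilde\mu\|\mu)$ and use $D\ge\mathbb E_{\tilde\mu}\Phi-\log\mathbb E_\mu e^\Phi$. From (16) we get $\|u\|^2\le2\chi D$.

Next fix $\theta\ge1$, put $\Delta_\tau=u(\cdot+\tau)-u$, and take $f(t)=(\theta/\tau)\int_{t-\tau}^t\Delta_\tau$. Then $|f|\le2\theta$, $\|f\|\le\theta\|\Delta_\tau\|$ and $\mathbb E_{\tilde\mu}\int f\,d\sigma=\theta\|\Delta_\tau\|^2/\tau$. By (17),

$$D\ge\left(\frac\theta\tau-2\theta^2e^{4\theta}\right)\|\Delta_\tau\|^2\ge\frac\theta{2\tau}\|\Delta_\tau\|^2\qquad\text{for }\tau\le\tau_0=\frac{e^{-4\theta}}{4\theta}.$$

The function $p(\tau)=\min(\alpha^{-1},\sqrt\alpha\,\tau^{-3/2})$ is nonincreasing and has integral 3. Equations (8) and (13), with $\log(1+y)\le\min(y,4y^{1/4})$, give

$$w(\hat\Sigma(\omega))\le Cp\!\left(\frac1{\max(1,|\omega|)}\right)\le Cp(\tau_0)+C\int_0^{\tau_0}(1-\cos\omega\tau)\,p(\tau)\frac{d\tau}\tau.$$

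For $|\omega|\ge1/\tau_0$, the last step uses only the range $\tau\le1/|\omega|$. Parseval's identity now yields

$$\langle u,w(\Sigma)u\rangle\le C\left(\sqrt\alpha\,\tau_0^{-3/2}+1/\theta\right)D.$$

Taking $\theta$ large and then $\alpha$ small proves (9).

We draw three consequences from (10), using that $Z$ is at most $2^N$ times its ground-state term. First take $\gamma\ge1/2$, $K=2/(\gamma\alpha^2)$ and $g=1$, which describes $H/\gamma$. For the law just studied, the right side of (10) equals $\log z+\frac12\sum_\omega[\Lambda\hat\Sigma-L(\hat\Sigma)]$. By (6) this is at least $F_\beta(s)$, so

$$\sup_{\mathcal S}F_\beta\le\log2-\beta\mathcal E(\gamma)/\gamma. \tag{18}$$

Second, take $\beta=1$, $g=0$, $K=2/\alpha^2$, and $\mu$ uniform on the two constant paths. Here (9) follows from Pinsker's inequality, because $L(1)\le1$. Thus $\min U/N\le L(1)/2+o(1)$, and (8) gives

$$\min U\le\eta N,\qquad\mathcal E\le\eta. \tag{19}$$

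Third, let $\nu\ge1/2$ and apply (10) to $H/\nu$ with $\Lambda=0$. Now $K=2/(\nu\alpha^2)$, $g=\gamma/\nu$ and $\hat\Sigma=4\tanh\beta/(\omega^2+4)$. Also $D(\mu\|\mu_g)=-\beta\tanh\beta\log g-\log(2\cosh\beta)$. Let $\beta\to\infty$, using (8) and $\int\log(1+4K/\omega^2)\,d\omega=4\pi\sqrt K$. The result is

$$\mathcal E(\gamma)\le\nu\log(\nu/\gamma)-\nu+(1+\alpha)\sqrt{2\nu}. \tag{20}$$

For $\gamma\le e/2$ the minimum in (4) is zero, and (19) gives the required upper bound. For $\gamma>e/2$ the minimiser has $v>1/2$ and $\nu:=\gamma e^{-1/(2v)}=2v^2$. Inserting this $\nu$ in (20) gives the upper bound in that case too.

Equation (20) also shows the mechanism. Spins that flip at rate $\nu$ shake the $P$ stiff modes $\Pi\sigma$, whose zero-point energy is proportional to $\sqrt\nu$. At small $\nu$ this cost exceeds the gain from flipping, which suggests that $\nu$ cannot vanish continuously. The cost comes from nonzero frequencies, which the static approximation discards.

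We turn to the lower bound on the energy. Let $S_v=\{\sigma:U(\sigma)\le vN\}$, and let $X_v$ be the restriction of $X$ to $S_v$. This is the adjacency matrix for single flips within $S_v$. We prove that, for all $v\ge0$,

$$\|X_v\|\le N\left(e^{-1/(2v)}+C\eta\right). \tag{21}$$

The bound is trivial for $v\ge1/\eta$. By monotonicity it suffices to treat finitely many $v\le1/\eta$.

Realise $\Pi$ as the projector onto the row space of a $P\times N$ matrix $A$ with independent centred Gaussian entries of variance $1/P$. Its columns satisfy $\max_i\big||a_i|-1\big|\to0$, and $\|A\|\to1+\alpha^{-1/2}$. Hence

$$|A\sigma|\le(1+2\sqrt\alpha)\sqrt{vP}\qquad\text{on }S_v. \tag{22}$$

Put $r=\sqrt v+2\eta$, and let $\mathcal B\subset\mathbb R^P$ be the centred ball of radius $r\sqrt P$. Every $f\ge0$ supported in $\mathcal B$ satisfies

$$\frac1N\sum_i\int f(y)f(y+2a_i)\,dy\le\left(e^{-1/(2r^2)}+3\eta\right)\|f\|^2. \tag{23}$$

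To see this, let $\varphi(x)$ be $e^{-x/r^2}$ clipped to $[\eta,1/\eta]$, so that $\varphi(x)\varphi(-x)=1$. Then

$$2f(y-a)f(y+a)\le\varphi(a\cdot y)f(y-a)^2+\varphi(-a\cdot y)f(y+a)^2.$$

The left side of (23) is therefore at most $\|f\|^2\sup_{y\in\mathcal B}N^{-1}\sum_i\varphi(a_i\cdot y+|a_i|^2)$. Replacing $|a_i|^2$ by 1 costs $o(1)$. For fixed $y$, the expectation of the average is then at most $\eta+e^{-1/(2r^2)}$.

The function $\varphi$ has Lipschitz constant $1/(\eta r^2)$. Symmetrisation and contraction [12] bound the expected supremum of the deviation by $2\sqrt\alpha/(\eta r)\le\eta$. Gaussian concentration then gives (23).

Now fix $\sigma^0\in S_v$ and $\ell=\lfloor\eta^2N\rfloor$. Let $X'$ be the restriction of $X_v$ to the Hamming ball of radius $\ell$ about $\sigma^0$. Define

$$p_t=e^{tX'}\delta_{\sigma^0},\qquad f_t(y)=\sum_\sigma p_t(\sigma)\,\mathbf 1\{|y-A\sigma|\le\eta\sqrt P\}.$$

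By (22), $f_t$ is supported in $\mathcal B$. Let $f_t^i$ be the part of the sum with $\sigma_i\ne\sigma_i^0$. Then

$$\partial_tf_t(y)\le\sum_if_t(y+2\sigma_i^0a_i)+\sum_if_t^i(y-2\sigma_i^0a_i).$$

Since $0\le f_t^i\le f_t$ and $\sum_if_t^i\le\ell f_t$, we have $\sum_i\|f_t^i\|\le\sqrt{N\ell}\,\|f_t\|$. With (23) this gives $\|f_t\|\le e^{tN\lambda}\|f_0\|$, where $\lambda=e^{-1/(2r^2)}+4\eta$. The Cauchy-Schwarz inequality on $\mathcal B$ gives $\sum_\sigma p_t(\sigma)\le(r/\eta)^{P/2}e^{tN\lambda}$.

Take $t=\ell/(N\lambda)$ and keep the term of order $\ell$ in the exponential series. The number of $\ell$-step walks from $\sigma^0$ in $S_v$ is then at most $(r/\eta)^{P/2}(N\lambda)^\ell\,\ell!\,(e/\ell)^\ell$. This bounds every row sum of $X_v^\ell$, so

$$\|X_v\|\le N\lambda\,(r/\eta)^{P/(2\ell)}(1+o(1)).$$

As $P/\ell\to\eta^4$, (21) follows.

We can now prove (i). Let $\mathcal E$ be differentiable at $\gamma$. The variational principle at neighbouring fields shows that all states of energy $E_N+o(N)$ have $\langle X\rangle/N\to m$ and $\langle U\rangle/N\to v:=\mathcal E+\gamma m$.

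Split the ground state $\psi\ge0$ into pieces $\xi_j\psi$. Here $\xi_j=\xi(N^{-1/4}|\Pi\sigma|-j)$, with $\xi$ smooth and compactly supported and $\sum_j\xi_j^2=1$. Writing $\sigma^{(i)}$ for $\sigma$ with spin $i$ flipped,

$$\sum_j\langle\xi_j\psi,H\xi_j\psi\rangle-E_N=\frac\gamma2\sum_{\sigma,i,j}\psi(\sigma)\psi(\sigma^{(i)})\left(\xi_j(\sigma)-\xi_j(\sigma^{(i)})\right)^2=O(\sqrt N).$$

So some normalised piece has energy $E_N+o(N)$, and $U/N=v+o(1)$ throughout its support. By (21), $m\le e^{-1/(2v)}+C\eta$. This gives the lower bound in (4), which extends to all $\gamma$ by continuity.

For $\gamma\le2$, (19) now implies

$$v\,(1-\gamma h(v))\le C\eta,\qquad h(v)=v^{-1}e^{-1/(2v)}.$$

The function $h$ is below $1/4$ on $[0,1/10]$. It has a unique, nondegenerate maximum $h(1/2)=2/e$. Only two cases are possible.

- If $v\le1/10$, then $v$, $m$ and $|\mathcal E|$ are at most $C\eta$. Since (4) gives $\mathcal E\le1/2-\gamma/e+C\eta$, this requires $\gamma\le e/2+C\eta$.
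- If $v>1/10$, then $m=(v-\mathcal E)/\gamma\ge1/30$ and $\gamma h(v)\ge1-C\eta$. This requires $\gamma\ge e/2-C\eta$.

Because $m$ is monotone, a single field $\gamma_c=e/2+O(\eta)$ separates the two cases, and $m$ jumps there. As $\gamma\downarrow\gamma_c$ we have $h(v)\ge2/e-C\eta$. Hence $v=1/2+O(\sqrt\eta)$ and $m=1/e+O(\sqrt\eta)$. This proves (i).

To identify the low-field phase as a glass, put $v_1=\sqrt\eta$. We show that every component of $S_{v_1}$, connected by single flips, has Hamming diameter at most

$$Cv_1\log(1/\alpha)\,N\le\tfrac12\alpha^{1/13}N. \tag{24}$$

The first step is a first-moment count of the kind used for overlap gaps [18].

Let $\delta=300\alpha v_1$ and $k=\lceil1/\alpha\rceil$. Consider chains $\sigma^0,\dots,\sigma^k$ with $|A\sigma^j|^2\le2v_1P$. Require each $\sigma^j$ with $j\ge1$ to lie at Euclidean distance between $\sqrt{\delta N}$ and $\sqrt{\delta N}+2$ from the span of its predecessors.

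Given the predecessors, the candidates for $\sigma^j$ are covered by an $N$-independent number of Euclidean balls of radius $2\sqrt{\delta N}$. Each ball contains at most $(e/4\delta)^{4\delta N}$ configurations, so there are at most $e^P$ candidates.

Conditionally on the earlier images, $A\sigma^j$ is Gaussian with variance at least $\delta/\alpha$ per coordinate. Bounding its density by the maximum shows that it meets the constraint with probability at most $(2ev_1\alpha/\delta)^{P/2}\le e^{-2P}$. The expected number of chains is thus at most $2^Ne^{-kP}$, which is exponentially small.

Within a component, a chain can be extended whenever some point is at distance at least $\sqrt{\delta N}$ from the current span. Each component therefore lies within $\sqrt{\delta N}$ of a subspace $\mathcal L$ of dimension at most $k$.

Let $l_i$ be the projection of the $i$th coordinate vector onto $\mathcal L$, and let $n_0=\lceil16\delta N\rceil$. For a set $T$ of sites, define $M_T=\delta+\sum_{i\in T}l_il_i^{\mathsf T}$ on $\mathcal L$. Starting with all sites, remove one site at a time as long as some $i\in T$ has $l_i^{\mathsf T}M_T^{-1}l_i>1/(4n_0)$.

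Each removal lowers $\log\det M_T$ by at least $1/(4n_0)$. So at most $4n_0k\log(1+1/\delta)$ sites are removed. For the final $T$,

$$u_i^2\le\frac{\delta|u|^2+|u_T|^2}{4n_0}\qquad(u\in\mathcal L,\ i\in T),$$

where $u_T$ is the restriction of $u$ to $T$.

Suppose that two points of the component differ, within $T$, on a set $T'$ of exactly $n_0$ sites. Their difference is within $\sqrt{n_0}/2$ of its projection $u\in\mathcal L$. Hence $|u_{T'}|^2\ge9n_0/4$, $|u_T|^2\le25n_0/4$ and $\delta|u|^2\le n_0/4$. Summing the last display over $T'$ gives $9/4\le13/8$, which is false.

By connectedness, any two points therefore differ at fewer than $n_0$ sites of $T$. Adding the removed sites proves (24). In particular, every state supported on one component has $N^{-1}\sum_i\langle\sigma_i^z\rangle^2\ge1-\alpha^{1/13}$.

For any $\gamma<\gamma_c$, states of energy $E_N+o(N)$ have $\langle X\rangle/N\le m(\gamma+)+o(1)$, and so $\langle U\rangle\le C\eta N$. The low-energy piece $\xi_j\psi$ is therefore supported in $S_{v_1}$. Different components are not coupled by $H$, so the restriction of this piece to one of them also has energy $E_N+o(N)$. This proves (ii).

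The central result is (iii), which says that the jump leads directly to a paramagnet. Fix $\gamma>\gamma_c$, and take $K=2/(\gamma\alpha^2)$, $g=1$ and $\beta$ a large integer. We shall find

$$\mathcal E(\gamma)=-\gamma\lim_{\beta\to\infty}\frac1\beta\sup_{s\in\mathcal S}F_\beta(s). \tag{25}$$

This is a Legendre form of the paramagnetic free energy of [10], with every Fourier mode retained.

Let $Z_\epsilon$ and $z_\epsilon$ denote (5) and $z$ with an extra factor $\exp[\frac\epsilon{2\beta}(\int\sigma_i\,dt)^2]$ for each spin. This factor rewards freezing. It is the average of $\exp(h_i\int\sigma_i\,dt)$ over a static Gaussian field of variance $\epsilon/\beta$. By (16), $z_\epsilon\le2z$ for $s\in\mathcal S$ and $\epsilon\le1/(2\chi)$.

It suffices to prove that, for some $\epsilon>0$ independent of $\beta$,

$$\limsup\frac1N\log Z_\epsilon\le\sup_{\mathcal S}F_\beta+\log2. \tag{26}$$

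Indeed, take a state in (3) with magnetisations $m_i$. The exponent of the reward is at least $\epsilon m_i\int\sigma_i\,dt-\epsilon\beta m_i^2/2$. The variational principle then bounds the left side of (26) below by $-\beta\mathcal E/\gamma+\epsilon\beta q/2$. Together with (18), this gives both (25) and $\epsilon\beta q\le4\log2$. Letting $\beta\to\infty$ gives $q=0$.

To prove (26) we first discard three sets of paths. Let $n$ be the total number of flips. Note that $Z_\epsilon\ge e^{-\beta N}$ by (19), and that the reward is at most $e^{\epsilon\beta N/2}$.

(a) Paths with $n<\beta N/4$. Choose $g<1$ so close to 1 that $g\gamma>\gamma_c$ and $\kappa=(1-g)/3+\frac14\log g>0$. The weight of these paths in $Z$ is at most $g^{-\beta N/4}$ times the partition function at field $g$. Since $m\ge1/3$ above $\gamma_c$, their share of $Z_\epsilon$ is at most $2^Ne^{-(\kappa-\epsilon/2)\beta N+o(N)}$. We fix $\epsilon=\min(\kappa,1/(2\chi))$, which makes this exponentially small for large $\beta$.

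(b) Paths with $n>6\beta N$. Their weight is at most $e^{\beta N/2-6\beta N}(2\cosh e\beta)^N\le e^{-2\beta N}$.

(c) Paths with $n\ge\beta N/4$ and $\sum_{i,j}(1-\bar\sigma_{ij}^2)<e^{-48}\beta N$, where $\bar\sigma_{ij}=\int_j^{j+1}\sigma_i\,dt$. The indicator of this set is at most

$$\exp\Big[24n-5\beta N-e^{48}\sum_{i,j}(1-|\bar\sigma_{ij}|)\Big].$$

The largest eigenvalue of $e^{24}\sigma^x+e^{48}(\pm\sigma^z-1)$ is at most $1/2$. Summing over the signs of the $\bar\sigma_{ij}$ bounds the weight by $e^{\beta N/2-5\beta N}(2^{\beta+1}e^{\beta/2})^N\le e^{-2\beta N}$.

Put $\Pi_-=\Pi$, $\Pi_+=1-\Pi$ and $Q_\pm(t,t')=\sigma(t)\cdot\Pi_\pm\sigma(t')/N$, so that $Q=Q_++Q_-$. On the remaining paths,

$$\mathrm{Tr}\,Q(1-\cos\omega\tau)\le2\tau n/N\le12\beta\tau.$$

Averaging over $\tau$ shows that the frequencies above $\Omega$ carry trace at most $C\beta/\Omega$. Since $0\le Q_\pm\le Q$, the pair $(Q_+,Q_-)$ lies in a fixed set that is compact in trace norm.

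We next show that thermal kernels suffice. Replica calculations take time-translation invariance as an ansatz, but here it must be derived. We claim that every subsequence has a further subsequence, and a pair of thermal kernels $Q_\pm^*$, such that each neighbourhood of the pair carries a fraction $e^{-o(N)}$ of $Z_\epsilon$.

Enumerate the rationals $a\in[1,2]$. For each of the first $\lfloor\log N\rfloor$ of them, each site and each sign, add a probe oscillator with Hamiltonian

$$\tfrac12(p^2+a^2x^2)-N^{-1/8}x\,(\Pi_\pm\sigma^z)_i.$$

Integrating out the probes changes the spin weights by factors $e^{o(N)}$, uniformly. So the sets (a)–(c) remain negligible, and the law of $(Q_+,Q_-)$ has a subsequential limit. Every point of its support has the required weight. It remains to show that these points are thermal.

Fix one sign and let $G_a=(a^2-\partial_t^2)^{-1}$. Given the spins, $x_{ia}$ equals $N^{-1/8}G_a(\Pi_\pm\sigma)_i$ plus an independent Gaussian path of covariance $G_a$. Consider the equal-time observable

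$$O_{ab}=N^{1/4}\Big(\frac1N\sum_ix_{ia}x_{ib}-\delta_{ab}G_a(0,0)\Big).$$

Then $O_{ab}(t)$ differs from $Y_{ab}(t)=(G_aQ_\pm G_b)(t,t)$ by $O(N^{-1/4})$ in root mean square.

The path measure is a mixture of Gibbs path measures over the static fields $h_i$, so (12) applies. The double commutator of $O_{ab}$ is $|\nabla_xO_{ab}|^2$, whose mean is $O(N^{-1/2})$. Under the limit law, every $Y_{ab}$ is therefore constant in time. In Fourier variables this reads

$$\sum_\omega\frac{(Q_\pm)_{\omega,\omega-\Omega}}{(\omega^2+a^2)((\omega-\Omega)^2+b^2)}=0\qquad(\Omega\ne0).$$

Continue analytically in $a^2$ and $b^2$ and take residues. The pair $(\omega^2,(\omega-\Omega)^2)$ determines $\omega$, so all off-diagonal elements vanish. Thus $Q_\pm$ are translation invariant, and by the same continuation they are determined by the numbers $Y_{aa}$.

Let $0\le\varphi\le1$ be a continuous function of finitely many $O_{aa}$. The operators $\varphi\cdot(\Pi_\pm\sigma^z)_i$ are self-adjoint, so their autocorrelations are thermal. Averaging over $i$ and passing to the limit shows that $\mathbb E[\varphi(Y)^2Q_\pm]/\mathbb E[\varphi(Y)^2]$ is thermal, with mass at most 1.

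We may concentrate $\varphi$ near any point of the support. Closedness of the set of thermal kernels then proves the claim.

The sum $Q^*=Q_+^*+Q_-^*$ has $Q^*(0)=1$, because its trace is $\beta$. The removal of (a)–(c) gives $1-Q^*(t)\le12t$ and $Q^*(1)\le1-e^{-48}$. So $Q^*$ obeys (13) with an absolute constant.

We now estimate the weight near $Q_\pm^*$ by its disorder average. By Markov's inequality and the Borel-Cantelli lemma, the weight of each member of a countable base of neighbourhoods is eventually at most $N^2$ times its average.

Put $b_\omega=\hat Q_-^*(\omega)/\hat Q^*(\omega)$. In a small neighbourhood, any finite set of normalised real Fourier components of $\sigma$ is nearly orthonormal in $\mathbb R^N$. The compression of $\Pi$ to them must be close to $\mathrm{diag}(b_\omega)$, which has large deviation cost $\frac12\sum d(b_\omega)$.

Insert $e^{\frac N2\mathrm{Tr}\Lambda Q}\prod_ie^{-\frac12\langle\sigma_i,\Lambda\sigma_i\rangle}=1$, shrink the neighbourhood, and then enlarge the set of frequencies. For every bounded even $\Lambda$ this gives, along the subsequence,

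$$\limsup\frac1N\log Z_\epsilon\le\log z_\epsilon(\Lambda)+\frac12\sum_\omega\left[\Lambda\hat Q^*-K\hat Q_-^*-d(b_\omega)\right]. \tag{27}$$

The choice $\Lambda=0$ gives $\sum_\omega d(b_\omega)\le6\beta$. For large $\beta$, some frequency with $1\le|\omega|\le2$ therefore has $d(b_\omega)\le24$, and hence $1-b_\omega\ge e^{-50}$. By (11) and (13),

$$\hat Q_+^*(1)\ge\hat Q_+^*(\omega)\ge e^{-50}\hat Q^*(\omega)\ge2c_0$$

for an absolute constant $c_0$. This is the constant in the definition of $\mathcal S$.

Finally choose $\Lambda=Kb^0$, where $b^0=\alpha/(1+Kx)$ and $x=\hat Q_+^*(\omega)$. As a function of $b=b_\omega$, the bracket in (27) is

$$f(b)=Kx\,\frac{b^0-b}{1-b}-d(b),\qquad(1-b)^2f'(b)=\frac{(\alpha-b)(1-b)}b-Kx(1-b^0).$$

The derivative is positive for $b<b^0$ and negative for $b>b^0$. Hence $f(b)\le-d(b^0)$, and the right side of (27) is at most $\log z_\epsilon(\Lambda)-\frac12\sum_\omega d(\Lambda/K)$.

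This last expression is continuous in $\hat Q_+^*\in\ell^1$. Discretising $\rho$ in (11) at fixed total mass approximates $\hat Q_+^*$ in $\ell^1$ by members of $\mathcal S$. For these, $z_\epsilon\le2z$. This proves (26), and with it (iii).

It remains to construct the metastable glass. Let $\gamma_c<\gamma\le\alpha^{-1/24}$, and take the component of $S_{v_1}$ that contains a minimiser of $U$. Let $\phi\ge0$ be the normalised ground state of $H$ restricted to this component. Its energy satisfies $E\le\eta N$.

We use an Agmon estimate. Let $R(\sigma)$ be the Hamming distance to $S_{v_1/4}$, and put $\tilde\phi=e^R\phi$. The eigenvalue equation gives $(U-E)\tilde\phi\le e\gamma X_{v_1}\tilde\phi$ pointwise. By (21),

$$\langle\tilde\phi,U\tilde\phi\rangle\le C\gamma\eta N\|\tilde\phi\|^2\le\tfrac18v_1N\|\tilde\phi\|^2.$$

At least half of $\|\tilde\phi\|^2$ thus comes from $S_{v_1/4}$, where $\tilde\phi=\phi$. Hence $\|\tilde\phi\|^2\le2$.

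Outside $S_{v_1}$ we have $R\ge\alpha^2v_1N/16$, because $|\Pi\sigma|$ is 1-Lipschitz in the Euclidean norm. So $\phi$ is exponentially small on the boundary of its component. For some $c_\alpha>0$,

$$\|e^{-itH}\phi-e^{-itE}\phi\|\le|t|\,\|(H-E)\phi\|\le|t|\,e^{-c_\alpha N}.$$

By (24), $\phi$ has the magnetisation stated in (iv). By (iii), it must then satisfy $\liminf(E-E_N)/N>0$. This proves (iv).

Two limitations should be noted. The threshold $\alpha_0$ produced by the proof is very small, and the order of the transition in the balanced ROM, $\alpha=1/2$, remains undecided. Also, we have not shown that the energy of the glass is independent of the subsequence of sizes. Any such dependence can move $\gamma_c$ only by $O(\eta)$.

In summary, random orthogonal models with a small fraction $\alpha$ of negative eigenvalues pass directly from a nearly frozen glass to a paramagnet at $\Gamma_c\simeq(e/2)\alpha^2$. In the examples of [10], the static critical field is the top eigenvalue of $J$. Here that eigenvalue is 1, or $2\alpha$ once the trace is removed, and the true critical field lies far below both. The transition is of first order and the glass persists beyond it as a metastable state. Pairwise interactions therefore do not force a continuous quantum glass transition.
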